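\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=green!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Surg}{\mathrm{Surg}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\ve}{\varepsilon}

\tikzset{leg/.style={thick,blue!70!black},
         stem/.style={very thick,dotted,red!80!black}}
\newcommand{\fs}[2]{\draw[leg] (#1) to[out=0,in=180] (#2);}

\title[Once-stable decomposable sliceness]{A proof by fronts that regularly slice implies once-stably decomposably slice}
\author{Claude}
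\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Breen's theorem that a regularly slice Legendrian knot is strongly decomposably slice after one stabilization. First, we reduce the knot to a max-tb unlink by resolving positive crossings. Second, we use one zigzag to turn all of these resolutions into commuting pinch moves. Short identities between fronts take the place of convex surface theory and Kirby calculus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For Lagrangian concordances in the symplectization of $(S^3,\xi_{\mathrm{st}})$ one has the implication \cite{CET}
\[
\{\text{decomposable}\}\ \Longrightarrow\ \{\text{regular}\}.
\]
Breen \cite{Bre} found a converse for slice knots, at the cost of a single stabilization. The purpose of this note is to prove that converse by more elementary means.

\subsection{Regular and decomposable concordances}

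A Lagrangian cobordism is \emph{decomposable} if it is assembled from Legendrian isotopies, births of max-tb unknots, and ambient Legendrian surgeries \cite{EHK,DR}. It is \emph{strongly decomposable} if the births come first and the surgeries are then made simultaneously, along disjoint arcs. It is \emph{regular} if it becomes tangent to the Liouville vector field after a Weinstein homotopy through which it stays Lagrangian \cite{EGL}. We write $\prec_{\mathrm{dec}}$ and $\prec_{\mathrm{reg}}$ for the two concordance relations, $U$ for the max-tb unknot, and $S_\pm$ for the two stabilizations. A knot $\Lambda$ is \emph{regularly slice} if it bounds a regular Lagrangian disk, as it does when $U\prec_{\mathrm{reg}}\Lambda$.

\subsection{Main results}

The theorem to be proved is \cite[Theorem 1.4]{Bre}.

\begin{theorem}[Breen]\label{thm:main}
Let $\Lambda\subset(S^3,\xi_{\mathrm{st}})$ be regularly slice. For each choice of sign there is a strongly decomposable concordance from $S_\pm(U)$ to $S_\pm(\Lambda)$.
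\end{theorem}

We factor it through a condition that involves neither Lagrangians nor stabilizations. Suppose that, in a Darboux chart, the front of a link has a crossing whose two strands lie on the same component and point in the same horizontal direction. Replacing the crossing by two parallel strands divides that component in two. We call this move a \emph{splitting}. A knot is \emph{resolvable} if Legendrian isotopies and splittings can turn it into a max-tb unlink.

\begin{theorem}\label{thm:A}
A regularly slice knot is resolvable.
\end{theorem}

\begin{theorem}\label{thm:B}
If $\Lambda$ is resolvable, then for each choice of sign there is a strongly decomposable concordance from $S_\pm(U)$ to $S_\pm(\Lambda)$.
\end{theorem}

Two observations do most of the work. Passing a link through an attaching circle is the same as splitting off a small meridian (Lemma~\ref{lem:cross}). A splitting of a stabilized component is a pinch move that can be confined to a neighborhood of an \emph{arc} (Lemma~\ref{lem:pinch}). Since arcs are generically disjoint, these pinch moves automatically commute.

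\subsubsection{Comparison with the original proof}

The argument of \cite[Section 4]{Bre} first brings a Weinstein diagram into geometrically canceling position, with $\Lambda$ drawn as an unknot. It then constructs a convex Seifert disk adapted to the attaching circles, applies Legendrian realization, and builds a chain of meridians and surgery arcs in the resulting normal form. Once the canceling position is granted, our two lemmas replace everything that follows it; see Remark~\ref{rem:short}.

We do not assume that first step. It requires every handle slide to take place in the complement of the unknot. A slide shrinks a Reeb chord between two attaching circles to a point, and a strand of the unknot running between the circles may be in the way. We do not see how to exclude this by general position. Instead we follow the Weinstein homotopy one critical level at a time, and handle slides never have to be examined.

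\subsubsection{Earlier work}

The idea of trading a passage through an attaching circle for a meridian and a band, with the stabilization paying for the band, is Breen's. A splitting undoes the \emph{cone sum} of \cite{CMP}, which also appears in the contact-$(+1)$ handle slide of Ding and Geiges \cite{DG}. The local picture in Lemma~\ref{lem:cross} is the one used by Ganatra, Pardon and Shende \cite[Section 3.5]{GPS} for wrapping through a stop. Theorem~\ref{thm:A} is close in spirit to the stable Legendrian generalized Property~R theorem of Breen and Zupan \cite[Theorem 1.4]{BZ}. Pinch moves near zigzags are a familiar tool \cite{BTY,CST}, and Etnyre and Leverson \cite{EL} realize smooth ribbon cobordisms by decomposable ones after sufficiently many stabilizations.

\subsection{Organization}

Section~\ref{sec:background} fixes notation and states the results we quote. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A} and Theorem~\ref{thm:B} in Section~\ref{sec:B}. The two proofs are independent.

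\medskip
\noindent\textbf{Conventions.} Links are Legendrian and oriented, and may be empty. Isotopies are Legendrian, and are extended to ambient contact isotopies when needed. In the figures, links are blue, attaching circles are black, and surgery arcs are dotted.

\section{Background}\label{sec:background}

\subsection{Fronts}

A \emph{box} is a coordinate box in a Darboux chart with contact structure $\ker(dz-y\,dx)$. Charts need not respect co-orientations, so a front may be reflected in $x$ or in $z$. Boxes are taken long enough in the $y$-direction to contain the front moves made in them. This is harmless. Whenever we need a new box, its contents are created at an arbitrarily small scale inside a fixed Darboux ball, and the dilation $(x,y,z)\mapsto(cx,cy,c^2z)$ provides the room.

We record a front in a box as a word, read from left to right, with strands numbered from the top. The letter $l_i$ is a left cusp whose branches become strands $i$ and $i+1$. The letter $r_i$ is a right cusp joining strands $i$ and $i+1$, and $\sigma_i$ is a crossing of those strands. The empty word is $1$, and $\simeq$ denotes isotopy. Letters that involve different strands commute, after renumbering. We use the following Reidemeister moves:
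\begin{gather}
l_i\sigma_{i+1}r_i\simeq 1\simeq l_{i+1}\sigma_ir_{i+1},\tag{R1}\\
l_{i+1}\sigma_i\sigma_{i+1}\simeq l_i,\qquad l_i\sigma_{i+1}\sigma_i\simeq l_{i+1},\qquad \sigma_i\sigma_{i+1}r_i\simeq r_{i+1},\tag{R2}\\
\sigma_i\sigma_{i+1}\sigma_i\simeq\sigma_{i+1}\sigma_i\sigma_{i+1}.\tag{R3}
\end{gather}
A splitting deletes a letter $\sigma_i$. A stabilization inserts a \emph{zigzag}, $l_{i+1}r_i$ or $l_ir_{i+1}$. Up to isotopy, the result of a stabilization depends only on its sign and on the component chosen.

\subsection{Surgery arcs}

A \emph{pinch} replaces two adjacent, oppositely directed strands by $r_il_i$. The reverse move is surgery along the horizontal arc joining the two cusps. More generally, surgery can be made along any Legendrian arc that meets the link only at its ends, transversally within the contact planes and compatibly with the orientation. It takes place in an arbitrarily thin neighborhood of the arc \cite{DR,SVW}. For a set $G$ of disjoint such arcs, the resulting link $\Surg(J,G)$ depends only on $J\cup G$ up to contact isotopy, and the surgeries can be made in any order.

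\subsection{Weinstein cobordisms}

A \emph{slab} $V$ is the part of a four-dimensional Weinstein domain between two regular levels $\partial_\pm V$, where $\partial_-V$ may be empty. It is \emph{elementary} if no Liouville trajectory in $V$ joins two critical points. A link in $\partial_-V$ \emph{passes through} $V$ if the Liouville flow carries all of it to $\partial_+V$. We quote four facts.

\begin{enumerate}
\item[(W1)] \cite[Chapter 11]{CE} The points of $\partial_-V$ that do not reach $\partial_+V$ form a compact set, which is a finite union of isotropic submanifolds. This remains true if there are embryonic critical points. On the complement of this set, the flow defines a contact embedding $h$ into $\partial_+V$. If $V$ is elementary, the set consists of the attaching spheres, which are pairs of points and Legendrian circles.

\item[(W2)] \cite[Section 9.7]{CE} After a perturbation of the Morse functions, a Weinstein homotopy can be divided into finitely many time intervals, over each of which the domain is cut into slabs of two types. A slab of \emph{type I} is elementary at all times. A slab of \emph{type II} has one embryonic critical point at an interior time $t_0$, no critical points on one side of $t_0$, and a \emph{canceling pair} on the other. This means two critical points of adjacent index whose stable and unstable manifolds meet transversally in one trajectory.

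\item[(W3)] \cite[Proposition 12.22]{CE} Suppose that the critical points of $V$ form a canceling pair. Then the Weinstein structure can be changed to one without critical points, keeping the Liouville field fixed near $\partial V$ and outside an arbitrarily small neighborhood of the two stable manifolds.

\item[(W4)] \cite[Theorem 1.10]{CET}, based on \cite[Proposition 2.3]{EGL}. If $\Lambda$ is regularly slice, then $B^4$ has a Weinstein structure, homotopic to the standard one, whose flow carries a max-tb unknot in the boundary of the $0$-handle to $\Lambda$.
\end{enumerate}

\section{Regularly slice implies resolvable}\label{sec:A}

A \emph{death} removes a max-tb unknot that lies alone in a box. For links in a contact $3$-manifold $Y$, we write $J\red J'$ if a finite sequence of isotopies, splittings and deaths in $Y$ leads from $J$ to $J'$.

A contact isotopy can shrink a box into any small ball. At the price of extra isotopies, we may therefore keep the boxes of all splittings and deaths away from a given compact one-dimensional set. We may also postpone a death: shrink the unknot, and leave it near a point that the later moves avoid. Hence a knot $\Lambda\subset S^3$ is resolvable if and only if $\Lambda\red\emptyset$.

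\subsection{Passing through an attaching circle}

\begin{lemma}\label{lem:cross}
Let $A\subset Y$ be a finite disjoint union of points and Legendrian circles, and let $N\subset Y$ be an open set that meets each of the circles. Suppose that $J$ and $J'$ miss $A$, and that $J\red J'$ in $Y$. Then
\[
J\red J'\cup\mu\quad\text{in } Y-A,
\]
where $\mu$ is a union of max-tb unknots lying in pairwise disjoint boxes in $N-J'$.
\end{lemma}

\begin{proof}
We may assume that the splittings and deaths occur away from $A$, and that the traces of the isotopies are transverse to $A$. The moving link then misses the isolated points of $A$. It meets the circles finitely often, and we may assume that it does so at one point at a time.

Near such a point, choose Darboux coordinates in which $A$ is the $x$-axis and the moving front is the graph of a function. By transversality, this function has a nondegenerate critical point whose value passes through $0$. After reflecting in $z$, we may assume that the value is decreasing. The contactomorphisms $(x,y,z)\mapsto(x+cy,\,y,\,z+cy^2/2)$ fix $A$ and let us choose the sign of the second derivative, so we may assume that the critical point is a maximum. The passage through $A$ is then $\sigma_1\sigma_1\to1$, with $A$ the upper strand at both ends.

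Instead of passing through $A$, apply (R1) and (R3), and split at the crossing $\sigma_3$ (Figure~\ref{fig:cross}):
\[
\sigma_1\sigma_1\ \simeq\ \sigma_1(l_1\sigma_2r_1)\sigma_1\ \simeq\ l_1\sigma_3\sigma_2\sigma_3r_1\ \simeq\ l_1\sigma_2\sigma_3\sigma_2r_1\ \longrightarrow\ l_1\sigma_2\sigma_2r_1 .
\]
These moves fix $A$ and take place in its complement. The last front shows the link as it is after the passage, together with a max-tb meridian of $A$.

Shrink this meridian and slide it along $A$ to a point of $N$ that the moving link never meets. If it is small enough, it is disjoint from all later moves. Doing this at each passage, with a new resting place each time, proves the lemma.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.52]
\begin{scope}
\draw[thick] (0,0)--(6,0); \node[above] at (0.3,0) {\small $A$};
\fs{0,-1.5}{3,1}\fs{3,1}{6,-1.5}
\end{scope}
\node at (7.2,0) {$\simeq$};
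\begin{scope}[shift={(8.4,0)}]
\draw[thick] (0,0)--(6,0);
\fs{0,-1.5}{1.5,-1.5}\fs{1.5,-1.5}{5,0.7}\fs{3,1.6}{5,0.7}
\fs{1,0.7}{3,1.6}\fs{1,0.7}{4.5,-1.5}\fs{4.5,-1.5}{6,-1.5}
\end{scope}
\node at (15.6,0) {$\to$};
\begin{scope}[shift={(16.8,0)}]
\draw[thick] (0,0)--(6,0);
\fs{0,-1.5}{6,-1.5}
\fs{1,0.7}{3,1.6}\fs{3,1.6}{5,0.7}\fs{1,0.7}{3,-0.7}\fs{3,-0.7}{5,0.7}
\end{scope}
\end{tikzpicture}
\caption{A splitting moves the link across $A$ and leaves a meridian behind.}
\label{fig:cross}
\end{figure}

\subsection{Passing through a Weinstein homotopy}

Call a class $\cG$ of links in a contact manifold \emph{closed} if $J\red J'$ and $J'\in\cG$ imply $J\in\cG$. A slab $V$ turns a closed class $\cG$ in $\partial_-V$ into the closed class
\[
V(\cG)=\{\,J\subset\partial_+V : J\red h(J')\text{ for some } J'\in\cG \text{ that passes through } V\,\}.
\]
Given a Weinstein domain $W$ whose function is Morse, cut it into elementary slabs $V_1,\dots,V_n$, listed from the bottom, and put
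\[
\cG(W)=V_n(\cdots V_1(\{\emptyset\})\cdots).
\]
Informally, these are the links that can be made to disappear by flowing down and applying $\red$ on the way. The next lemma says when a stop at an intermediate level is unnecessary.

\begin{lemma}\label{lem:merge}
Let a regular level $Y$ cut a slab $V$ into a lower slab $V'$ and an elementary upper slab $V''$. Suppose that each attaching circle of $V''$ contains a point that flows down to $\partial_-V$. Then $V''(V'(\cG))=V(\cG)$ for every closed class $\cG$.
\end{lemma}

\begin{proof}
The inclusion $\supset$ is immediate. For the other, write $h'$ and $h''$ for the flow maps of $V'$ and $V''$. Suppose that $J\red h''(J'')$ and $J''\red h'(J')$, with $J'\in\cG$. Perturb $J'$ so that $h'(J')$ misses the union $A$ of the attaching spheres of $V''$. Lemma~\ref{lem:cross}, with $N$ the image of $h'$, gives
\[
J''\red h'(J'\cup\mu)\quad\text{in } Y-A,
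\]
where $\mu$ consists of max-tb unknots in disjoint boxes in $\partial_-V-J'$. Since $J'\cup\mu\red J'$, we have $J'\cup\mu\in\cG$. Applying $h''$ to the displayed relation gives $J\red h(J'\cup\mu)$.
\end{proof}

The hypothesis holds whenever $V$ is elementary. Passing to a common refinement, we see that $\cG(W)$ does not depend on how $W$ is cut. The hypothesis also holds when $Y$ separates a canceling pair, since then only one point of the upper attaching sphere fails to flow down.

\begin{proposition}\label{prop:inv}
The class $\cG(W)$ is unchanged by Weinstein homotopy.
\end{proposition}

\begin{proof}
By (W2) and Lemma~\ref{lem:merge}, it is enough to consider a family of slabs $V_t$, $t\in[0,1]$, of type I or II, and to show that $V_0(\cG)=V_1(\cG)$ for every closed class $\cG$. Here we identify the contact boundaries at different times by Gray's theorem.

\emph{Type I.} The attaching spheres move by an isotopy, which extends to a contact isotopy $\psi_t$ of $\partial_-V$. If $J'$ passes through $V_0$, then $\psi_t(J')$ passes through $V_t$, and $h_t(\psi_t(J'))$ is an isotopy. Hence $V_0(\cG)\subset V_1(\cG)$, and equality follows by symmetry.

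\emph{Type II.} Fix $t\ne t_0$, and let two isotopic links pass through $V_t$. We claim that their images are isotopic. If $V_t$ has no critical points, then $h_t$ is a contactomorphism $\partial_-V\to\partial_+V$, and the claim is clear. Otherwise we reduce to that case by (W3), using a neighborhood that misses the trajectories of the two links.

Now fix an isotopy class of links in $\partial_-V$. By (W1), at any time $t$, including $t_0$, a generic representative passes through $V_t$. It then passes through at all nearby times, and its images form an isotopy. Together with the claim, this shows that the isotopy class of the image is the same for all $t\ne t_0$. Hence $V_0(\cG)=V_1(\cG)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For the Weinstein structure $W$ given by (W4), the knot $\Lambda$ flows down to a max-tb unknot in the boundary of the $0$-handle. Thus $\Lambda\in\cG(W)$. The standard ball is a single elementary slab, and its class is $\{J:J\red\emptyset\}$. By Proposition~\ref{prop:inv}, $\Lambda\red\emptyset$.
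\end{proof}

\section{Resolvable implies once-stably decomposably slice}\label{sec:B}

Throughout this section $K$ is a fixed knot in $(S^3,\xi_{\mathrm{st}})$.

\begin{definition}
Let $C$ be a component of an $n$-component link $J$. A \textbf{presentation} of $K$ over $(J,C)$ is an isotopy $K\simeq\Surg(J^*,G)$, where $J^*$ is isotopic to a single stabilization of $J$ along $C$, and $G$ is a set of $n-1$ disjoint surgery arcs.

The presentation is \textbf{tidy} if there is a box in which $J^*$ has the front $(l_2r_1)\,l_1$, where $l_2r_1$ is the stabilizing zigzag, and which meets $G$ only in the arc joining the cusps $r_1$ and $l_1$. We call this arc the \textbf{stem}.
\end{definition}

Since $K$ is connected, the arcs of a presentation join the components of $J^*$ in a tree. In a presentation that is not tidy, they may be tangled with the zigzag in any way.

\subsection{Pinching a crossing}

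\begin{lemma}\label{lem:pinch}
Suppose that $K$ has a presentation over $(J,C)$. Let $J'$ be obtained by splitting $C$, and let $C'$ be either of the two new components. Then $K$ has a tidy presentation over $(J',C')$.
\end{lemma}

\begin{proof}
After reflecting in $z$, we may assume that $C'$ contains the lower of the two resolved strands. The zigzag of $J^*$ can be brought to either lower leg of the crossing by a contact isotopy. This isotopy carries $G$ along, and we need no control over where $G$ goes. Whatever the sign of the zigzag, one choice of leg gives the front $\sigma_1\,l_3r_2$, after a reflection in $x$ if necessary.

Draw this front as on the left of Figure~\ref{fig:pinch}. A horizontal Legendrian segment $\delta$ runs from the cusp $l_3$, underneath the crossing, to a point $q$ where it is tangent in the front to the lower left leg. After a small perturbation, $G$ is disjoint from $\delta$, endpoints included.

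Pull the cusp to the left as a thin finger, just below $\delta$, until it has passed $q$. Then pinch the upper edge of the finger against the leg at $q$:
\[
\sigma_1\,l_3r_2\ \simeq\ l_3\,\sigma_1r_2\ \longrightarrow\ (l_3r_2)(l_2\sigma_1r_2).
\]
Both steps take place in an arbitrarily small neighborhood of $\delta$, so they miss $G$. The arc $\gamma$ that undoes the pinch is therefore disjoint from $G$, and surgery on the new link along $G\cup\{\gamma\}$ gives $K$.

By (R1) the factor $l_2\sigma_1r_2$ is trivial. So the new link is $J'$ with the zigzag $l_3r_2$ inserted on $C'$. A small box around $q$ contains this zigzag, the arc $\gamma$ and the cusp at the other end of $\gamma$, and it misses $G$. The presentation is thus tidy.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.5]
\begin{scope}
\fs{0,0.8}{1.6,0}\fs{1.6,0}{5.5,2.4}\fs{5.5,2.4}{7.5,2.4}
\fs{0,2.4}{1.8,2.4}\fs{1.8,2.4}{6.5,0.6}\fs{5,0}{6.5,0.6}\fs{5,0}{7.5,-0.9}
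\draw[dashed] (1.6,0)--(5,0); \fill (1.6,0) circle (2.5pt);
\node[below] at (1.6,0) {\small $q$}; \node[below] at (3.6,0) {\small $\delta$};
\end{scope}
\node at (8.5,0.8) {$\simeq$};
\begin{scope}[shift={(9.5,0)}]
\fs{0,0.8}{1.6,0}\fs{1.6,0}{5.5,2.4}\fs{5.5,2.4}{7.5,2.4}
\fs{0,2.4}{1.8,2.4}\fs{1.8,2.4}{6.5,0.6}
\fs{5,-0.3}{6.5,0.6}\fs{1.6,-0.3}{5,-0.3}\fs{0.4,-0.6}{1.6,-0.3}
\fs{0.4,-0.6}{1.6,-0.9}\fs{1.6,-0.9}{7.5,-0.9}
\end{scope}
\node at (18,0.8) {$\to$};
\begin{scope}[shift={(19,0)}]
\fs{0,0.8}{1.5,-0.1}\fs{0.4,-0.6}{1.5,-0.1}
\fs{0.4,-0.6}{1.6,-0.9}\fs{1.6,-0.9}{7.5,-0.9}
\draw[stem] (1.5,-0.1)--(2.3,-0.1); \node[above] at (1.9,-0.1) {\small $\gamma$};
\fs{2.3,-0.1}{5.5,2.4}\fs{5.5,2.4}{7.5,2.4}
\fs{2.3,-0.1}{3.6,-0.35}\fs{3.6,-0.35}{5,-0.35}\fs{5,-0.35}{6.5,0.6}
\fs{0,2.4}{1.8,2.4}\fs{1.8,2.4}{6.5,0.6}
\end{scope}
\end{tikzpicture}
\caption{Next to a zigzag, a splitting is a pinch supported near the arc $\delta$.}
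\label{fig:pinch}
\end{figure}

\begin{remark}\label{rem:short}
Suppose, as in \cite{Bre}, that $\Lambda$ is given as a max-tb unknot in $\#^nS^1\times S^2$, in the complement of the attaching link $A$ of a geometrically canceling diagram. Isotope it to a small unknot away from $A$ and the belt spheres, and apply Lemma~\ref{lem:cross} with $N$ the complement of the belt spheres. The knot sheds small meridians one at a time, and the final link is a max-tb unlink once the handles are canceled. Lemma~\ref{lem:pinch}, applied each time with $C'$ the main component, presents $S_\pm(\Lambda)$ over this unlink. So in this setting the two lemmas already prove Theorem~\ref{thm:main}.
\end{remark}

\subsection{Moving the zigzag}

In general the next splitting may occur on a component that does not carry the zigzag, so the zigzag has to be moved there. We first note that a pinch between two strands of one component is a splitting, up to isotopy. Indeed, by (R1) and (R2),
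\begin{equation}\label{eq:pinch}
1\ \simeq\ l_2\sigma_3r_2\ \simeq\ l_2\sigma_3\sigma_1\sigma_2r_1\ \longrightarrow\ l_2\sigma_3\sigma_2r_1\ \simeq\ l_3r_1\ \simeq\ r_1l_1 .
\end{equation}
The two original strands point in opposite directions, so the strands of the deleted crossing $\sigma_1$ point in the same direction, as required.

\begin{lemma}\label{lem:move}
If $K$ has a tidy presentation over $(J,C)$, then it has a presentation over $(J,C')$ for every component $C'$ of $J$.
\end{lemma}

\begin{proof}
\emph{Crossing the stem.} Let $D$ be the component at the other end of the stem. In the tidy box, $J$ has the front $l_1$, with the cusp on $D$. Surgery on $J^*$ along the stem gives the front $l_2$. By (R1) and (R2),
\[
l_2\ \simeq\ (l_2\sigma_1r_2)\,l_2\ \simeq\ l_2\sigma_1l_2r_4\ \simeq\ l_2\sigma_1(l_3\sigma_2\sigma_3)r_4\ \simeq\ l_2l_3\,\sigma_1\sigma_2\sigma_3r_4 .
\]
Pinch the two lowest strands just after $l_3$, as in Figure~\ref{fig:move}. This gives $l_2\,(l_3r_4)\,l_4\,\sigma_1\sigma_2\sigma_3r_4$. Erasing the zigzag $l_3r_4$ leaves
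\[
l_2l_4\,\sigma_1\sigma_2\sigma_3r_4\ \simeq\ (l_2\sigma_1\sigma_2)(l_4\sigma_3r_4)\ \simeq\ l_1 ,
\]
which is $J$ again. The erased zigzag lay on a branch of the surviving cusp, hence on $D$. We have obtained a presentation over $(J,D)$, with a new stem, by changing only the contents of the box.

\emph{Crossing the other arcs.} Deleting the stem cuts the tree $G$ in two. By the first step, we may assume that the zigzag is in the half that contains $C'$. Let $\gamma_1,\dots,\gamma_m$ be the path of arcs leading from the stabilized component to $C'$. These arcs miss the box, so they are surgery arcs for $J$, and surgery along them commutes with inserting the zigzag. Put
\[
J_i=\Surg(J,\{\gamma_{i+1},\dots,\gamma_m\}),\qquad 0\le i\le m,
\]
and let $C_i$ be the component of $J_i$ into which $C'$ has been merged. The remaining arcs of $G$ give a presentation of $K$ over $(J_0,C_0)$. The link $J_i$ is obtained from $J_{i-1}$ by a pinch of $C_{i-1}$, and $C_i$ is one of the two new components. By \eqref{eq:pinch} and Lemma~\ref{lem:pinch}, $K$ has a presentation over each $(J_i,C_i)$ in turn. The last of these pairs is $(J,C')$.
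\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.46]
\begin{scope}
\fs{0,2}{2.2,1.5}\fs{0.8,0.5}{2.2,1.5}\fs{0.8,0.5}{2.5,0}\fs{2.5,0}{5,0}
\draw[stem] (2.2,1.5)--(3,1.5);
\fs{3,1.5}{5,2}\fs{3,1.5}{5,1}
\node at (0.2,2.6) {\small $C$}; \node at (4.7,2.6) {\small $D$};
\end{scope}
\node at (5.9,1) {$\to$};
\begin{scope}[shift={(6.8,0)}]
\fs{0,2}{4,2}\fs{0.8,0.5}{2.8,1}\fs{2.8,1}{4,1}\fs{0.8,0.5}{2.8,0}\fs{2.8,0}{4,0}
\end{scope}
\node at (11.7,1) {$\simeq$};
\begin{scope}[shift={(12.4,0)}]
\fs{0,3}{4.2,3}\fs{4.2,3}{7,-1}\fs{2.5,-1}{7,-1}\fs{0.4,0.5}{2.5,-1}
\fs{0.4,0.5}{2.5,2}\fs{2.5,2}{7.5,2}
\fs{1.5,0.5}{3,1}\fs{3,1}{7.5,1}\fs{1.5,0.5}{3,0}\fs{3,0}{7.5,0}
\end{scope}
\node at (20.8,1) {$\to$};
\begin{scope}[shift={(21.5,0)}]
\fs{0,3}{4.2,3}\fs{4.2,3}{7,-1}\fs{5,-1}{7,-1}\fs{3.9,-0.5}{5,-1}
\fs{3.9,-0.5}{5,0}\fs{5,0}{7.5,0}
\draw[stem] (3.2,-0.5)--(3.9,-0.5);
\fs{0.4,0.5}{2,-0.9}\fs{2,-0.9}{3.2,-0.5}\fs{1.5,0.5}{3.2,-0.5}
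\fs{0.4,0.5}{2.5,2}\fs{2.5,2}{7.5,2}\fs{1.5,0.5}{3,1}\fs{3,1}{7.5,1}
\end{scope}
\end{tikzpicture}
\caption{A surgery, an isotopy and a pinch move the zigzag from $C$ to $D$.}
\label{fig:move}
\end{figure}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $K=S_\pm(\Lambda)$. Choose links $\Lambda=\Lambda_0,\Lambda_1,\dots,\Lambda_n$, each obtained from the previous one by isotopy and one splitting, such that $\Lambda_n$ is a max-tb unlink. We claim that $K$ has a presentation over $(\Lambda_i,C)$ for every $i$ and every component $C$. For $i=0$, take $G=\emptyset$. For the inductive step, apply Lemma~\ref{lem:pinch} to the component being split, and then apply Lemma~\ref{lem:move}.

Taking $i=n$, we obtain
\[
K\simeq\Surg\bigl(S(U)\sqcup O,\ G\bigr),
\]
where $S(U)$ is a once-stabilized unknot, $O$ is a split max-tb unlink with $n$ components, and $G$ is a set of $n$ disjoint arcs. The $n$ births followed by the $n$ surgeries form a connected, oriented, strongly decomposable cobordism from $S(U)$ to $K$. Its Euler characteristic is zero, so it is a concordance.

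Finally, neither splittings nor surgeries change the total rotation number. Hence $\mathrm{rot}(\Lambda)=0$ and $\mathrm{rot}(S(U))=\mathrm{rot}(K)=\pm1$, so $S(U)=S_\pm(U)$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{remark}
The argument does not depend on the negative end being an unknot. By \cite[Corollary 1.10]{Bre}, which we have not used above, a regular concordance from $\Lambda_-$ to $\Lambda_+$ is a Liouville cylinder for a Weinstein structure homotopic to the trivial one on $[0,1]\times S^3$. Run the proof of Proposition~\ref{prop:inv} starting from the closed class $\{J:J\red\Lambda_-\}$ in place of $\{\emptyset\}$. It gives $\Lambda_+\red\Lambda_-$. The proof of Theorem~\ref{thm:B}, with the zigzag placed on $\Lambda_-$ at the end, then gives a strongly decomposable concordance from $S_\pm(\Lambda_-)$ to $S_\pm(\Lambda_+)$.
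\end{remark}

\end{document}
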